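# A Cayley argument for the operad of algebraic quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Schenkel and Woike attach an explicit coloured operad to every orthogonal category. They prove that its algebras are the algebraic quantum field theories on that category. We give a short, self-contained proof. Every small operad acts faithfully on sets, so the required identities can be checked on elements of ordinary monoids. A single set-valued theory then gives the well-definedness of the operad, its axioms and its presentation.

## 1. Previous work and what is new

The main theorem of Benini, Schenkel and Woike [1, Theorem 3.16] concerns an operad 𝒪 whose operations are explicit equivalence classes in Σₙ × ∏ᵢ C(cᵢ,t). It identifies the 𝒪-algebras in a bicomplete closed symmetric monoidal category M with the ⊥-commutative functors from C to monoids in M. Their proof has five steps.

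1. An auxiliary operad is built from the associative operad (Definition 3.6).
2. A computation with block permutations shows that composition descends to equivalence classes (Proposition 3.9).
3. An induction on transpositions identifies the quotient with a coequalizer (Proposition 3.9).
4. A presentation of the auxiliary operad is established. Its key verification, an "elementary but slightly lengthy calculation", is left to the reader (Proposition 3.13).
5. The two coequalizers are combined into a presentation of 𝒪 (Theorem 3.14).

Yau [2, §8.3] gives a textbook account following [1]. Bruinsma and Schenkel [3] extend the construction to other types of algebras. The shortest construction I know is Carmona's [4, §2.2], as a quotient of a Boardman–Vogt tensor product. Another tensor product description comes from an Eckmann–Hilton argument [5, Theorem 2.9], [6, §2]. These tensor product descriptions specify an operad by a universal property. To recover the full theorem from them, one must still compute its operations, which is the work of steps 1–4.

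**What is new is the proof.** It treats the explicit operad directly and replaces the five steps by three short lemmas. The only computation with composite operations of 𝒪 is that a homomorphism of ordinary monoids preserves products. The proof uses no free operads, no colimits or tensor products of operads, and no products of block permutations. It does not assume the theorem for the associative operad, which is a special case. It works in every symmetric monoidal category, and the presentation and coequalizer theorems of [1] follow in §4.

The ingredients are classical, and all are proved below. Lemma 1 is the folklore Cayley theorem for operads, obtained from the free algebra construction [7]. It is closely related to the correspondence between operads and linear equational theories [8, §2.8], [9, §6]. Lemma 3 uses the partially commutative monoids of Cartier and Foata [10], together with Birkhoff's idea of testing identities in a free algebra [11].

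## 2. Statement

### Conventions

Categories are locally small. An *operad* P is a coloured symmetric operad with sets of operations P(c₁,…,cₙ;t), n ≥ 0. Its colours may form a class. We write 1 for identities and p(q₁,…,qₙ) for composition, with p() = p when n = 0. Permutations act on the right: on tuples by aσ = (a_{σ(1)},…,a_{σ(n)}), and on operations by maps P(c;t) → P(cσ;t).

A morphism of operads is *faithful* if it is injective on each set P(c;t). An equation between two operations in P(c;t) can therefore be checked after applying a faithful morphism.

A symmetric monoidal category M is an operad whose operations are the morphisms X₁⊗⋯⊗Xₙ → Y. A *P-algebra in M* is an operad morphism P → M. This is the definition in [1], with the action written one operation at a time. In the operad Set, operations are functions of several variables, and (pσ)(aσ) = p(a).

### Theories

Fix an *orthogonal category* (C,⊥). This is a small category with a symmetric relation ⊥ on morphisms with a common target, such that f ⊥ g implies hfk ⊥ hgk′ whenever the composites exist.

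A *theory* A in an operad P consists of a colour A_c for each object c of C, and operations

$$A_f\in P(A_c;A_t)\ \ (f\colon c\to t),\qquad \eta_t\in P(\,;A_t),\qquad \mu_t\in P(A_t,A_t;A_t).$$

They must satisfy the following equations, where τ ∈ Σ₂ is the transposition.

- **(T1)** A_id = 1 and A_g(A_f) = A_{gf}.
- **(T2)** μ_t(η_t,1) = 1 = μ_t(1,η_t) and μ_t(μ_t,1) = μ_t(1,μ_t).
- **(T3)** A_f(η_c) = η_t and A_f(μ_c) = μ_t(A_f,A_f), for f: c → t.
- **(T4)** μ_t(A_f,A_g) = (μ_tτ)(A_f,A_g), for f ⊥ g with target t.

A theory in M is exactly a ⊥-commutative functor C → Mon(M), that is, an algebraic quantum field theory in the sense of [1, Definition 3.5]. Morphisms of theories in M are natural transformations of these functors. An operad morphism φ: P → Q carries a theory A in P to a theory φA in Q.

### Words

A *letter over t* is a symbol f xᵢ, where f is a morphism with target t and i ≥ 1. For finite strings of letters over t, write u ∼ u′ if they are connected by a sequence of swaps of adjacent letters

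$$(f x_i)(g x_j)\ \longleftrightarrow\ (g x_j)(f x_i),\qquad f\perp g.$$

For h: t → t′, let h·u be the string obtained from u by replacing each letter f xᵢ with (hf)xᵢ.

A *word of type* (c₁,…,cₙ;t) is a string consisting of letters f₁x₁,…,fₙxₙ in some order, where fᵢ: cᵢ → t. Let 𝒪(c₁,…,cₙ;t) be the set of ∼-classes [w] of these words. There are three rules for forming words.

- **Identity.** The identity word is id x₁.
- **Renaming.** For ρ ∈ Σₙ, the word wρ is obtained from w by renaming x_{ρ(i)} as xᵢ, for all i.
- **Substitution.** Let vᵢ be a word over cᵢ of length kᵢ. Add k₁+⋯+k_{i−1} to its variable indices. Then w(v₁,…,vₙ) is obtained from w by replacing each letter fᵢxᵢ with fᵢ·vᵢ.

These are the data of [1, Definition 3.6 and Proposition 3.9] in different notation. A word corresponds to the pair (σ,(f₁,…,fₙ)), where σ(i) is the position of xᵢ. The relation ∼ is then their ∼_⊥, and renaming sends (σ,f) to (σρ,fρ). If vᵢ corresponds to (σᵢ,(g_{ij})ⱼ), substitution gives the j-th variable of vᵢ the morphism fᵢg_{ij} and the position

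$$\sigma_i(j)+\sum_{l:\ \sigma(l)<\sigma(i)}k_l.$$

This is their composition rule. We do not assume that the rules respect ∼ or satisfy any axioms.

> **Theorem.**
>
> **(a)** The three rules make 𝒪 an operad whose colours are the objects of C. The classes of the words f x₁, the empty words, and the words (id x₁)(id x₂) form a theory U in 𝒪.
>
> **(b)** For every operad P, the map φ ↦ φU is a bijection from operad morphisms 𝒪 → P to theories in P.
>
> **(c)** For every symmetric monoidal category M, this bijection extends to an isomorphism between the category of 𝒪-algebras in M and the category of ⊥-commutative functors C → Mon(M).

## 3. Proof

**Lemma 1.** *Every operad P with a set of colours has a faithful morphism E: P → Set.*

*Proof.* We let P act on its own operations, with inputs labelled by integers. Let E(t) be the set of pairs (p;ℓ), where p is an operation with output t and some arity n, and ℓ ∈ ℕⁿ. We identify (p;ℓ) with (pσ;ℓσ) for σ ∈ Σₙ. For q ∈ P(t₁,…,tₘ;t), put

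$$E(q)\big([p_1;\ell_1],\dots,[p_m;\ell_m]\big)=[\,q(p_1,\dots,p_m);\ \ell_1\cdots\ell_m\,],$$

where the label tuples are concatenated.

The two equivariance axioms of P read

$$q(p_1\sigma_1,\dots,p_m\sigma_m)=q(p_1,\dots,p_m)\,\alpha,\qquad (q\sigma)(p_{\sigma(1)},\dots,p_{\sigma(m)})=q(p_1,\dots,p_m)\,\beta.$$

By definition, α and β are the permutations that rearrange a concatenation ℓ₁⋯ℓₘ into (ℓ₁σ₁)⋯(ℓₘσₘ) and ℓ_{σ(1)}⋯ℓ_{σ(m)}, respectively. So the first axiom shows that E(q) is well defined, and the second that E(qσ) = E(q)σ. The map E preserves identities because 1(p) = p. It preserves composition because composition in P and concatenation are both associative.

Finally, E(q) sends ([1;(1)],…,[1;(m)]) to [q;(1,…,m)]. This class determines q, since only the identity permutation fixes (1,…,m). ∎

Let A be a theory in any operad. Put μ_t⁰ = η_t and μ_tⁿ⁺¹ = μ_t(μ_tⁿ,1). Define the *value* of a word w = (σ,(f₁,…,fₙ)) over t by

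$$w^A=(\mu_t^n\sigma)(A_{f_1},\dots,A_{f_n}).$$

By (T1) and (T2), the three kinds of words in part (a) have values A_f, η_t and μ_t. Since w^A is built from the operations of A by composition and permutation, every operad morphism φ satisfies

$$\varphi(w^A)=w^{\varphi A}.\tag{1}$$

For a theory in Set, w^A(a₁,…,aₙ) is computed by replacing each letter fᵢxᵢ of w with A_{fᵢ}(aᵢ) and multiplying in the monoid A_t.

**Lemma 2.** *For every theory A in an operad P,*

$$(\mathrm{id}\,x_1)^A=1,\qquad (w\rho)^A=w^A\rho,\qquad \big(w(v_1,\dots,v_n)\big)^A=w^A(v_1^A,\dots,v_n^A),$$

*and equivalent words have the same value.*

*Proof.* Restrict P to the set of colours A_c, and take E from Lemma 1. By (1) and faithfulness, it suffices to prove the equations for EA. So we may assume P = Set and evaluate on elements.

The first equation is A_id(a) = a. The second holds because (wρ)^A(aρ) and w^A(a) are the same product, factor by factor. For the third, apply to each letter of w the identity

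$$A_f\big(A_{g_1}(b_1)\cdots A_{g_k}(b_k)\big)=A_{fg_1}(b_1)\cdots A_{fg_k}(b_k)\qquad(k\ge 0),$$

which holds because A is a functor to monoids. Finally, a swap exchanges two adjacent factors that commute by (T4). ∎

**Lemma 3.** *There is a theory F in Set such that, for words of the same type, w^F = w′^F implies w ∼ w′.*

*Proof.* Let F_t be the monoid of all strings of letters over t, modulo ∼, under concatenation. Put F_h[u] = [h·u]. This is well defined because ⊥ is stable under postcomposition, and it makes F a functor to monoids.

If g ⊥ h, stability under precomposition allows every letter of g·u to be swapped with every letter of h·v. Hence [g·u] and [h·v] commute, and F is a theory.

For a word w of type (c₁,…,cₙ;t), we have

$$w^F\big([\mathrm{id}_{c_1}x_1],\dots,[\mathrm{id}_{c_n}x_n]\big)=[w].$$

Thus w^F determines [w]. ∎

**Proof of the Theorem.**

**(a)** By Lemmas 2 and 3, the map Φ[w] = w^F is well defined and injective on each 𝒪(c;t). By Lemma 2, evaluation in F turns the three rules into the identities, permutations and composition of Set.

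Injectivity now shows that the classes of wρ and w(v₁,…,vₙ) depend only on the classes of w and the vᵢ. It also shows that each operad axiom holds in 𝒪, because that axiom holds in Set. So 𝒪 is an operad and Φ: 𝒪 → Set is a faithful morphism. It sends the operations of U to those of F. Since F satisfies (T1)–(T4), so does U.

**(b)** Given a theory A in P, Lemma 2 says that c ↦ A_c, [w] ↦ w^A is an operad morphism. It sends U to A, which proves surjectivity.

By (1), we have Φ(w^U) = w^F = Φ[w]. Hence

$$[w]=w^U.\tag{2}$$

By (1) and (2), any morphism φ: 𝒪 → P satisfies φ[w] = w^{φU}. So φ is determined by φU.

**(c)** Part (b) gives the bijection on objects. Let φ and ψ be algebras with theories A and B, and let κ_c: A_c → B_c be any family of morphisms in M. Consider the operations o ∈ 𝒪(c₁,…,cₙ;t) for which

$$\kappa_t\circ\varphi(o)=\psi(o)\circ(\kappa_{c_1}\otimes\cdots\otimes\kappa_{c_n}).$$

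They include the identities and are closed under composition and permutation. By (2), they exhaust 𝒪 exactly when they include the operations of U. Thus κ is a morphism of algebras exactly when it is natural in c and preserves units and multiplications. ∎

## 4. The presentation, the coequalizer and functoriality

The other structural results of [1, §§3.2–3.3] follow from part (b). Free operads enter only to state them.

**Presentation** ([1, Theorem 3.14]). *The operad 𝒪 is presented by generators f, η_t, μ_t and relations (T1)–(T4).*

A colour-preserving morphism from the free operad on these generators to P respects the relations exactly when the images of the generators form a theory. By (b), it then factors uniquely through 𝒪. The case ⊥ = ∅ is [1, Proposition 3.13].

**Coequalizer** ([1, Definition 3.8 and Proposition 3.9]). *Let 𝒪₀ be the operad of (C,∅). The quotient map π: 𝒪₀ → 𝒪 is universal among morphisms that identify (f x₁)(g x₂) with (g x₂)(f x₁) for all f ⊥ g.*

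Let U₀ be the theory in 𝒪₀ given by (a), so that πU₀ = U. A morphism φ: 𝒪₀ → P makes these identifications exactly when φU₀ satisfies (T4) for ⊥. In that case, (b) gives a unique ψ: 𝒪 → P with ψU = φU₀. By (b) for 𝒪₀, this last equation is equivalent to ψπ = φ.

**Functoriality** ([1, Propositions 3.11 and 3.15]). *These constructions are natural in the orthogonal category.*

Let K: C → D be a functor preserving ⊥. Restricting U_D along K gives a theory on C in 𝒪_D, and hence a morphism 𝒪_K: 𝒪_C → 𝒪_D. By (2), it acts on a word by applying K to the morphism in each letter. This description respects identities and composites of functors, the generators, the relations and the maps π. Under (c), restriction of algebras along 𝒪_K becomes A ↦ A∘K.
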